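\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Inner functions and the spectral distance in the Moyal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We compute Connes' spectral distance in the Moyal plane on infinite dimensional families of states. Viewing the Hilbert space of the harmonic oscillator as the Hardy space of the disc, we obtain a closed formula for the distance between an arbitrary state and its image under an arbitrary inner function. The formula of Cagnache, D'Andrea, Martinetti and Wallet for two eigenstates is the case of two monomials. The result comes from a necessary and sufficient condition for the distance between two states to equal the distance between their diagonal parts. Inner functions of the half-plane extend in the same way the theorem of Martinetti and Tomassini on translated states, and we find all pairs of pure states of finite energy whose distance is the Euclidean distance between their centres. Finally, for any two states of finite energy moved apart by a length $t$, we determine the distance up to $o(1/t)$. The term in $1/t$ is given by the classical Wasserstein distance of order $2$ between the transverse marginals.
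\end{abstract}

\section{Introduction}

In Noncommutative Geometry \cite{Con94} the metric of a space is carried by a Dirac operator, and is read as a distance between the states of an algebra. On a complete Riemannian spin manifold this \emph{spectral distance} $d$ is the Wasserstein distance $W_1$ between probability measures. For a noncommutative algebra it is a supremum under an operator norm constraint, and it can seldom be evaluated. The main infinite dimensional test case is the Moyal plane, with deformation parameter $\theta$ and the spectral triple of \cite{GGISV}.

Two exact formulas are known there. Cagnache, D'Andrea, Martinetti and Wallet \cite{CDMW} proved that the eigenstates $\omega_n$ of the harmonic oscillator satisfy
\begin{equation}\label{old1}
d(\omega_n,\omega_m)=|r_m-r_n|,\qquad r_n:=\sqrt{\frac\theta2}\,\sum_{k=1}^n\frac1{\sqrt k}.
\end{equation}
For other pure states they obtained a lower bound, which reads $d(\rho,\sigma)\geq|r(\sigma)-r(\rho)|$ in terms of the mean radius $r(\rho):=\sum_n\rho_{nn}r_n$. Martinetti and Tomassini \cite{MT} then proved that any state $\rho$ and its translate $\rho_\kappa$ by $\kappa\in\R^2$ satisfy
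\begin{equation}\label{old2}
d(\rho,\rho_\kappa)=|\kappa|.
\end{equation}
Later work gave other derivations \cite{DLM,DLM2,CKCS}, more states at infinite distance \cite{CW}, and analogues for other Dirac operators \cite{Wal} and for eigenstates in dimension four \cite{LH}; see \cite{Mar} for a survey. To our knowledge, the exact results in the Moyal plane itself still reduce to \eqref{old1}, \eqref{old2} and their direct consequences. From a given pure state they reach at most a two-parameter family of pure states, together with a countable set. Even for $\omega_m$ and a translate of $\omega_n$, $m\neq n$, one has only bounds and the leading asymptotic behaviour \cite{MMT}.

We show that both formulas are the simplest cases of much more general ones. Identify the $n$-th eigenvector of the oscillator with the monomial $w^n$ in the Hardy space of the disc. Then for \emph{every} state $\rho$ with $r(\rho)<\infty$ and \emph{every} inner function $\Theta$,
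\begin{equation}\label{new1}
d(\rho,\Theta\rho\,\Theta^*)=r(\Theta\rho\,\Theta^*)-r(\rho)
\end{equation}
(Proposition \ref{disc}). Formula \eqref{old1} is the case $\rho=\omega_n$, $\Theta=w^{m-n}$. More generally, we determine all the pairs of states for which the lower bound of \cite{CDMW} is the true distance: the condition is the positivity of one explicit matrix (Proposition \ref{radial}). In the same way, \eqref{old2} corresponds to the inner function $e^{it\xi}$ of the half-plane and extends to all inner functions, with a converse for pure states (Proposition \ref{halfplane}). Our last result covers arbitrary states $\rho,\sigma$ of finite energy. If $q,p$ are the coordinate operators and $\nu_\rho$ is the probability distribution of $p$ in the state $\rho$, then as $t\to+\infty$
\begin{equation}\label{new3}
d(\rho,\sigma_{(t,0)})=t+\tr\big((\sigma-\rho)q\big)+\frac{W_2(\nu_\rho,\nu_\sigma)^2}{2t}+o\Big(\frac1t\Big)
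\end{equation}
(Proposition \ref{far}). This applies in particular to translated eigenstates of different energies.

Section 2 fixes the notation and adapts to the Moyal plane the dual formula of \cite{CGNT,DM}, which expresses $d$ as a minimum. Section 3 contains the exact formulas and their converses. Section 4 proves the expansion \eqref{new3}. Section 5 lists what remains open.

\section{Moyal plane and dual distance formula}

\subsection{States and derivations in the Schr\"odinger representation}

The facts in this subsection can be found in \cite{CDMW,MT,Fol}. Let $\A$ be the algebra of Schwartz functions on $\R^2$ with the Moyal product, and $D$ the Euclidean Dirac operator. On $L^2(\R)$ let $q$ be the multiplication by $x$ and $p=-i\theta\partial_x$. Put
$$
\lambda:=\sqrt{\theta/2},\qquad A:=\frac{q+ip}{2\lambda}.
$$
The Hermite functions $e_n$, $n\in\N=\{0,1,\dots\}$, form an orthonormal basis with $Ae_n=\sqrt n\,e_{n-1}$. We write $T_{jk}=\langle e_j,Te_k\rangle$, and entries with a negative index are zero.

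Weyl quantization identifies $\A$ with an algebra of operators on $L^2(\R)$, which has three equivalent descriptions: the matrices $(a_{jk})$ of rapid decay; the operators with a Schwartz kernel $a(x,y)$; and the integrals $\int g(k)e^{i(k_1q+k_2p)}d^2k$ with $g$ a Schwartz function. The partial derivatives become $\partial_1a=\frac i\theta[p,a]$ and $\partial_2a=-\frac i\theta[q,a]$, so that
\begin{equation}\label{nabla}
\nabla a:=\partial_1a+i\partial_2a=\lambda^{-1}[A,a].
\end{equation}
For selfadjoint $a$ one has $\norm{[D,a]}=\norm{\nabla a}$. The $C^*$-closure of $\A$ is the algebra $\mathbb K$ of compact operators. States are therefore density matrices, and pure states are the projections $\omega_\psi=|\psi\rangle\langle\psi|$, with $\omega_n:=\omega_{e_n}$.

\begin{Definition}
The spectral distance between two states is
$$
d(\rho,\sigma)=\sup\big\{\tr((\sigma-\rho)a)\,;\ a=a^*\in\A,\ \norm{\nabla a}\leq1\big\}\in[0,\infty].
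$$
\end{Definition}

A trace class operator $T$ is determined by its characteristic function $\hat T(k)=\tr(Te^{i(k_1q+k_2p)})$, which is bounded and continuous. The translate of $\rho$ by $\kappa\in\R^2$ is
$$
\rho_\kappa=U_\kappa\rho\,U_\kappa^*,\qquad U_\kappa=e^{i(\kappa_2q-\kappa_1p)/\theta},\qquad \widehat{\rho_\kappa}(k)=e^{ik\cdot\kappa}\hat\rho(k).
$$
For $t\in\R$ we abbreviate $(t,0)$ by $t$, so that $(U_t\psi)(x)=\psi(x-t)$. Rotations are implemented by $e^{i\alpha A^*A}$. By \eqref{nabla}, translations and rotations preserve $d$. A state has \emph{finite energy} if $\sum_nn\rho_{nn}<\infty$, that is if $q$ and $p$ have finite second moments. Its \emph{centre} is then $\bar x_\rho=(\tr\rho q,\tr\rho p)$.

\subsection{Fluxes}

Upper bounds on $d$ will come from a noncommutative version of Beckmann's minimal flow problem.

\begin{Definition}
A flux from $\rho$ to $\sigma$ is a trace class operator $T$ such that
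\begin{equation}\label{flux}
\tr((\sigma-\rho)a)=\re\tr(T\,\nabla a)\qquad\forall\, a=a^*\in\A.
\end{equation}
\end{Definition}

The next statement is a special case of the dual formula of D'Andrea and Martinetti \cite{DM}, first found for matrix algebras in \cite{CGNT}. We include the short proof.

\begin{Proposition}\label{dual}
A flux from $\rho$ to $\sigma$ exists if and only if $d(\rho,\sigma)<\infty$. In that case $d(\rho,\sigma)$ is the minimum of the trace norm $\norm T_1$ over all fluxes.
\end{Proposition}

\begin{proof}
Any flux gives $d(\rho,\sigma)\leq\norm T_1$. If the distance is finite, then $|\tr((\sigma-\rho)a)|\leq d(\rho,\sigma)\norm{\nabla a}$ for all selfadjoint $a$. So $\nabla a\mapsto\tr((\sigma-\rho)a)$ is a well defined real linear form on a real subspace of $\mathbb K$, of norm at most $d(\rho,\sigma)$. By the Hahn--Banach theorem it extends to $\mathbb K$ with the same norm. Every bounded real linear form on $\mathbb K$ is $\re\tr(T\,\cdot\,)$ for some trace class $T$, and its norm is $\norm T_1$.
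\end{proof}

We need the flux equation in each of the three descriptions of $\A$.

\begin{Lemma}\label{forms}
Let $T=T_1-iT_2$, with $T_1,T_2$ selfadjoint and trace class.

i) $T$ is a flux from $\rho$ to $\sigma$ if and only if, for all $j,k\in\N$,
\begin{equation}\label{fluxmatrix}
2\lambda(\rho-\sigma)_{jk}=\sqrt{j+1}\,T_{j+1,k}+\sqrt{k+1}\,\overline{T_{k+1,j}}-\sqrt k\,T_{j,k-1}-\sqrt j\,\overline{T_{k,j-1}}.
\end{equation}

ii) If $T$ is a flux, then $\hat\sigma(k)-\hat\rho(k)=ik_1\hat T_1(k)+ik_2\hat T_2(k)$ for all $k\in\R^2$.

iii) A selfadjoint $T$ is a flux if and only if the integral kernels satisfy $(\partial_x+\partial_y)T(x,y)=(\rho-\sigma)(x,y)$ as tempered distributions.
\end{Lemma}

\begin{proof}
i) Both sides of \eqref{flux} are continuous for the Fr\'echet topology of $\A$, so it is enough to test on selfadjoint $a$ with finitely many non-zero entries. For such $a$ one has $\lambda\tr(T\nabla a)=\sum_{j,k}B_{jk}a_{kj}$, where $B_{jk}=\sqrt k\,T_{j,k-1}-\sqrt{j+1}\,T_{j+1,k}$ is the matrix of $[T,A]$. Thus \eqref{flux} means $2\lambda(\sigma-\rho)_{jk}=B_{jk}+\overline{B_{kj}}$.

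ii) Equation \eqref{flux} is equivalent to
\begin{equation}\label{fluxreal}
\tr((\sigma-\rho)a)=\tr(T_1\partial_1a)+\tr(T_2\partial_2a),
\end{equation}
and by linearity this holds for all $a\in\A$. Take $a=\int g(k)e^{i(k_1q+k_2p)}d^2k$, for which $\partial_\mu$ multiplies $g$ by $ik_\mu$. Since $g$ is arbitrary and the characteristic functions are continuous, the claim follows.

iii) Use \eqref{fluxreal} with $T_2=0$, and note that $\partial_1a$ has kernel $(\partial_x+\partial_y)a(x,y)$.
\end{proof}

The converse statements of Section 3 rest on the usual case of equality in the duality between trace norm and operator norm.

\begin{Lemma}\label{slack}
If $\norm V\leq1$ and $\re\tr(TV)=\norm T_1$, then $T=V^*|T|$.
\end{Lemma}

\begin{proof}
Let $T=\sum_ns_n|u_n\rangle\langle v_n|$ be a singular value decomposition, with $s_n>0$. The hypothesis reads $\sum_ns_n\re\langle V^*v_n,u_n\rangle=\sum_ns_n$. Hence $V^*v_n=u_n$ for every $n$.
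\end{proof}

\section{Exact distances on the Moyal plane}

\subsection{Transport in the radial direction}

Given two states $\rho,\sigma$, define
\begin{equation}\label{defell}
m_k:=\sum_{j=0}^k(\rho_{jj}-\sigma_{jj}),\qquad \ell(\rho,\sigma):=\lambda\sum_{k=0}^\infty\frac{|m_k|}{\sqrt{k+1}}.
\end{equation}
Thus $\ell$ is the classical distance $W_1$ between the measures $\sum_n\rho_{nn}\delta_{r_n}$ and $\sum_n\sigma_{nn}\delta_{r_n}$ on the half line. Since $r(\rho)=\lambda\sum_{k\geq0}(k+1)^{-1/2}\sum_{j>k}\rho_{jj}$, one has
\begin{equation}\label{meanradius}
r(\sigma)-r(\rho)=\lambda\sum_{k=0}^\infty\frac{m_k}{\sqrt{k+1}}\qquad\text{whenever } r(\rho)<\infty.
\end{equation}
So $\ell$ is at least as large as the lower bound of \cite{CDMW}, and equal to it when the $m_k$ do not change sign.

Let $\eps_k=1$ if $m_k\geq0$ and $\eps_k=-1$ otherwise. Define an infinite matrix $G$ by the recursion
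\begin{equation}\label{rec}
\big(\eps_j\sqrt{j+1}+\eps_k\sqrt{k+1}\big)G_{jk}-\big(\eps_{j-1}\sqrt k+\eps_{k-1}\sqrt j\big)G_{j-1,k-1}=2(\rho-\sigma)_{jk},
\end{equation}
where the second term is absent if $j=0$ or $k=0$. The first coefficient never vanishes, so $G$ is well defined and Hermitian. Summing along the diagonal gives
\begin{equation}\label{Gdiag}
G_{kk}=\frac{|m_k|}{\sqrt{k+1}}.
\end{equation}
When all the $m_k$ are non-negative, the solution is
\begin{equation}\label{GM}
G_{jk}=\frac{2M_{jk}}{\sqrt{j+1}+\sqrt{k+1}},\qquad\text{where}\quad M_{jk}:=\sum_{l=0}^{\min(j,k)}(\rho-\sigma)_{j-l,k-l}.
\end{equation}
We call an infinite matrix \emph{positive} if all its finite upper left corners are positive semidefinite.

\begin{Proposition}\label{radial}
Let $\rho,\sigma$ be any two states.

i) One has $d(\rho,\sigma)\geq\ell(\rho,\sigma)$.

ii) If $G$ is positive, then $d(\rho,\sigma)=\ell(\rho,\sigma)$, whether this number is finite or not.

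iii) Conversely, if $d(\rho,\sigma)=\ell(\rho,\sigma)<\infty$, then $G$ is positive.
\end{Proposition}

\begin{proof}
Let $J$ be the isometry $Je_k=\eps_ke_{k+1}$.

i) We may assume that the distance is finite. Let $T$ be a flux. Summing \eqref{fluxmatrix} along the diagonal gives $\sqrt{k+1}\,\re T_{k+1,k}=\lambda m_k$. Hence
\begin{equation}\label{calib}
\norm T_1\geq\re\tr(TJ^*)=\sum_k\eps_k\re T_{k+1,k}=\ell(\rho,\sigma),
\end{equation}
and Proposition \ref{dual} gives the claim.

For the other two points, let $P$ be selfadjoint and trace class, and put $T=\lambda JP$. Then $T_{0k}=0$ and $T_{j+1,k}=\lambda\eps_jP_{jk}$. With these entries, \eqref{fluxmatrix} is exactly the recursion \eqref{rec} for $P$. Therefore $\lambda JP$ is a flux if and only if the matrix of $P$ is $G$.

ii) If $\ell=\infty$, use i). Otherwise $G$ is a positive matrix with summable diagonal, by \eqref{Gdiag}, and so defines a positive trace class operator. Then $\lambda JG$ is a flux, of trace norm $\lambda\tr G=\ell(\rho,\sigma)$.

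iii) A flux $T$ of minimal norm gives equality in \eqref{calib}. By Lemma \ref{slack}, $T=J|T|$. Hence $G$ is the matrix of the positive operator $\lambda^{-1}|T|$.
\end{proof}

If $\rho-\sigma$ is diagonal, then $G$ is diagonal and positive. In particular $\ell(\rho,\sigma)$ is the spectral distance between the diagonal parts of $\rho$ and $\sigma$. The criterion covers many more pairs than these. Let $\rho$ be an invertible density matrix in $M_n(\C)$, viewed as a state on the first $n$ levels. Any small enough positive $G\in M_{n-1}(\C)$ defines a state $\sigma\in M_n(\C)$ through \eqref{rec} with all $\eps_k=1$. So the distance from $\rho$ is now known on a set of dimension $(n-1)^2$, in a state space of dimension $n^2-1$. Diagonal differences account for $n-1$ of these dimensions.

\subsection{Inner functions of the disc}

Identify $\psi=\sum_n\psi_ne_n$ with the function $\psi(w)=\sum_n\psi_nw^n$ in the Hardy space of the unit disc. An \emph{inner function} is a bounded holomorphic function $\Theta$ whose boundary values have modulus $1$ almost everywhere. Multiplication by $\Theta$ is an isometry, which we denote by the same letter. We refer to \cite{RR} for Hardy spaces.

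\begin{Proposition}\label{disc}
Let $\rho$ be any state, $\Theta$ any inner function of the disc, and $\sigma=\Theta\rho\,\Theta^*$. Then
\begin{equation}\label{main}
d(\rho,\sigma)=\sqrt{\frac\theta2}\;\sum_{k=1}^\infty\frac1{\sqrt k}\sum_{j\geq k}(\sigma_{jj}-\rho_{jj}),
\end{equation}
where each sum over $j$ is non-negative. If $r(\rho)<\infty$, this equals $r(\sigma)-r(\rho)$.
\end{Proposition}

\begin{proof}
We first show that the matrix $M$ of \eqref{GM} is positive. By the spectral decomposition of $\rho$, it is enough to treat $\rho=\omega_\psi$. Fix $n$. For a power series $f$, let $L_f$ be the $n\times n$ lower triangular matrix with entries $f_{j-k}$. Then $L_{fg}=L_fL_g$. Also $\norm{L_\Theta}\leq1$, because $L_\Theta$ is a compression of an isometry. The $n\times n$ corner of $M$ is
$$
L_\psi L_\psi^*-L_{\Theta\psi}L_{\Theta\psi}^*=L_\psi(1-L_\Theta L_\Theta^*)L_\psi^*\geq0.
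$$
In particular $m_k=M_{kk}\geq0$, so $G$ is given by \eqref{GM}. That formula can be written
$$
G_{jk}=2\int_0^\infty e^{-u\sqrt{j+1}}\,M_{jk}\,e^{-u\sqrt{k+1}}\,du,
$$
which shows that $G$ is positive. Now apply Proposition \ref{radial} ii), with $m_{k-1}=\sum_{j\geq k}(\sigma_{jj}-\rho_{jj})$. The last statement is \eqref{meanradius}.
\end{proof}

The positivity of $1-L_\Theta L_\Theta^*$ goes back to Schur, and the inequalities $m_k\geq0$ are known in signal processing as the energy delay theorem \cite{Rob}. What matters here is that the whole matrix $M$, and not only its diagonal, yields an optimal flux.

Let us give two examples. For $\Theta=w^n$, the state is shifted up by $n$ energy levels, whatever its off-diagonal entries, and
$$
d(\rho,\Theta\rho\,\Theta^*)=\sqrt{\frac\theta2}\;\sum_{j=0}^\infty\rho_{jj}\sum_{k=j+1}^{j+n}\frac1{\sqrt k}.
$$
When $\rho$ is an eigenstate, this is \eqref{old1}. Next take $\rho=\omega_0$ and the Blaschke factor $\Theta=(w-u)/(1-\bar uw)$, $|u|<1$. It corresponds to the vector $\phi=-ue_0+(1-|u|^2)\sum_{n\geq1}\bar u^{\,n-1}e_n$, and
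$$
d(\omega_0,\omega_\phi)=\sqrt{\frac\theta2}\,(1-|u|^2)\sum_{k=1}^\infty\frac{|u|^{2k-2}}{\sqrt k}.
$$

When one of two pure states is an eigenstate, inner functions give all the cases of equality in the lower bound of \cite{CDMW}.

\begin{Proposition}\label{converse}
Let $\phi$ be a unit vector with $r(\omega_\phi)<\infty$. Then $d(\omega_n,\omega_\phi)=|r(\omega_\phi)-r_n|$ if and only if $\phi=w^n\Theta$ with $\Theta$ inner, or $\omega_\phi=\omega_m$ with $m<n$.
\end{Proposition}

\begin{proof}
The conditions are sufficient by Proposition \ref{disc}. Conversely, name the two states $\rho,\sigma$ so that $d(\rho,\sigma)=r(\sigma)-r(\rho)$. By \eqref{meanradius} and Proposition \ref{radial}, all the $m_k$ are non-negative and $G$ is positive. From $|G_{jk}|^2\leq G_{jj}G_{kk}$ and \eqref{GM} we get
$$
|M_{j+l,j}|\leq\frac{\sqrt{j+l+1}+\sqrt{j+1}}{2\,(j+l+1)^{1/4}(j+1)^{1/4}}\,\sqrt{m_{j+l}\,m_j}.
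$$
For fixed $l$ the right hand side tends to $0$ as $j\to\infty$, because $m_j\to0$. Hence $\sum_i\rho_{i+l,i}=\sum_i\sigma_{i+l,i}$ for every $l\geq0$. For a pure state $\omega_\psi$, this sum is the $l$-th Fourier coefficient of $|\psi|^2$ on the unit circle. So $|\phi|=|w^n|=1$ almost everywhere on the circle, and $\phi$ is inner.

If $\rho=\omega_n$, the inequalities $m_k\geq0$ for $k<n$ give $\phi_k=0$ for $k<n$, so $w^n$ divides $\phi$. If $\sigma=\omega_n$, the inequality $m_n\geq0$ shows that $\phi$ is a polynomial of degree at most $n$. An inner polynomial is a monomial.
\end{proof}

\begin{Remark}
For two general pure states, Proposition \ref{radial} goes beyond inner functions. Take $0<b<1$ and the unit vectors $\psi\propto w-b$, $\phi\propto w(1-bw)$. Neither is an inner multiple of the other. The non-zero entries of $M$ are $M_{00}=M_{11}=b^2/(1+b^2)$ and $M_{01}=M_{10}=-b/(1+b^2)$. Computing a $2\times2$ determinant, one finds that
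$$
d(\omega_\psi,\omega_\phi)=\sqrt{\frac\theta2}\,\Big(1+\frac1{\sqrt2}\Big)\frac{b^2}{1+b^2}\quad\Longleftrightarrow\quad b^2\geq12\sqrt2-16\approx0.97 .
$$
\end{Remark}

\subsection{Transport in a fixed direction}

We now replace the radial direction by the direction of the first axis. Let $F_\rho$ be the distribution function of $q$ in the state $\rho$, and $\chi$ the projection of $L^2(\R)$ onto $L^2(\R_-)$. The role of $M$ is played by
\begin{equation}\label{defK}
K(x,y):=\tr\big(\chi\,U_x^*(\rho-\sigma)U_y\big)=\sum_nc_n\int_{-\infty}^0\psi_n(x+u)\overline{\psi_n(y+u)}\,du,
\end{equation}
where $\rho-\sigma=\sum_nc_n|\psi_n\rangle\langle\psi_n|$ with $\norm{\psi_n}=1$ and $\sum_n|c_n|<\infty$. This function is bounded and continuous, and $K(x-t,y-t)\to0$ pointwise as $t\to+\infty$. Moreover
\begin{equation}\label{Keq}
K(x,x)=F_\rho(x)-F_\sigma(x),\qquad(\partial_x+\partial_y)K(x,y)=(\rho-\sigma)(x,y).
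\end{equation}
We call $K$ \emph{positive} if every finite matrix $(K(x_i,x_j))$ is positive semidefinite.

\begin{Proposition}\label{linear}
Let $\rho,\sigma$ be any two states.

i) One has $d(\rho,\sigma)\geq\int|F_\rho-F_\sigma|\,dx$.

ii) If $K$ is positive, then $d(\rho,\sigma)=\int(F_\rho-F_\sigma)\,dx$, whether this number is finite or not.

iii) Conversely, if $d(\rho,\sigma)=\int(F_\rho-F_\sigma)\,dx<\infty$, then $K$ is positive.
\end{Proposition}

\begin{proof}
i) We may assume that a flux $T=T_1-iT_2$ exists. Let $T_1=\sum_nt_n|u_n\rangle\langle u_n|$ be the spectral decomposition, and put $\tau=\sum_nt_n|u_n|^2\in L^1(\R)$. Lemma \ref{forms} ii) at $k_2=0$ is the Fourier transform of the equation $\tau'=(F_\rho-F_\sigma)'$. Since $\tau$ is integrable and $F_\rho-F_\sigma$ vanishes at infinity, $\tau=F_\rho-F_\sigma$. Hence
\begin{equation}\label{calib2}
\int|F_\rho-F_\sigma|\,dx\leq\norm{T_1}_1\leq\norm T_1,\qquad\re\tr T=\int(F_\rho-F_\sigma)\,dx .
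\end{equation}

ii) Here $F_\rho\geq F_\sigma$. If the integral is infinite, use i). Otherwise, recall that a continuous positive kernel with integrable diagonal defines a positive trace class operator, whose trace is the integral of the diagonal \cite[Thm.~2.12]{Sim}. By \eqref{Keq} and Lemma \ref{forms} iii), the operator with kernel $K$ is a flux. Its trace norm equals the lower bound in i).

iii) By \eqref{calib2}, a flux of minimal norm satisfies $\re\tr T=\norm T_1$. So $T\geq0$, by Lemma \ref{slack} with $V=1$. By Lemma \ref{forms} iii) and \eqref{Keq}, the distribution $T(x,y)-K(x,y)$ is invariant under $(x,y)\mapsto(x-t,y-t)$. As $t\to+\infty$, both $T(x-t,y-t)$ and $K(x-t,y-t)$ tend to zero as distributions: the first because $T\in L^2(\R^2)$, the second by dominated convergence. Thus $K$ is the kernel of $T$. A continuous kernel of a positive operator is positive.
\end{proof}

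For states of finite energy, $\int(F_\rho-F_\sigma)\,dx=\tr((\sigma-\rho)q)$. After a rotation we may assume that $\bar x_\sigma-\bar x_\rho=(v,0)$ with $v\geq0$. The proposition then says that
$$
d(\rho,\sigma)\geq|\bar x_\sigma-\bar x_\rho|,
$$
with equality if and only if $K$ is positive.

\subsection{Inner functions of the half-plane}

Let $\tilde\psi(\xi)=(2\pi)^{-1/2}\int e^{ix\xi}\psi(x)\,dx$. Under this Fourier transform $\Xi:=-p/\theta=i\partial_x$ becomes the multiplication by $\xi$, and $L^2(\R_+)$ becomes the Hardy space $H^2$ of the upper half-plane. Note that $U_t=e^{it\Xi}$. A \emph{Schur function} is a holomorphic function on the upper half-plane bounded by $1$. It defines a contraction $\Theta(\Xi)$ through its boundary values, and this contraction is unitary when $\Theta$ is inner.

\begin{Proposition}\label{halfplane}
i) Let $\rho$ be any state and $\Theta$ a Schur function such that $\sigma=\Theta(\Xi)\rho\,\Theta(\Xi)^*$ has trace $1$, for instance an inner function. Then
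$$
d(\rho,\sigma)=\int(F_\rho-F_\sigma)\,dx .
$$

ii) Let $\omega_\psi,\omega_\phi$ be pure states of finite energy, with $\bar x_{\omega_\phi}-\bar x_{\omega_\psi}=(v,0)$ and $v\geq0$. Then $d(\omega_\psi,\omega_\phi)=v$ if and only if $\phi=\Theta(\Xi)\psi$ for some Schur function $\Theta$.
\end{Proposition}

\begin{proof}
By \eqref{defK}, the kernel attached to $|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$ is positive if and only if
\begin{equation}\label{contr}
\Big\|\chi\sum_ic_iU_{t_i}\phi\Big\|\leq\Big\|\chi\sum_ic_iU_{t_i}\psi\Big\|
\end{equation}
for all finite families $c_i\in\C$, $t_i\in\R$.

i) The contraction $\Theta(\Xi)$ commutes with $U_t$. It also preserves $L^2(\R_+)$, so $\chi\Theta(\Xi)=\chi\Theta(\Xi)\chi$. Hence \eqref{contr} holds for every $\psi$, with $\phi=\Theta(\Xi)\psi$. Summing over the spectral decomposition of $\rho$ shows that $K$ is positive, and Proposition \ref{linear} ii) applies.

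ii) The condition is sufficient by i). Conversely, let $d(\omega_\psi,\omega_\phi)=v$. Then \eqref{contr} holds, by Proposition \ref{linear} iii). So there is a contraction $C$ of $L^2(\R_-)$ with $C\chi U_t\psi=\chi U_t\phi$ for all $t\in\R$. For $h\in L^2(\R_-)$ this gives $\langle C^*h,U_t\psi\rangle=\langle h,U_t\phi\rangle$ for all $t$. By injectivity of the Fourier transform on $L^1$,
$$
\overline{\widetilde{C^*h}}\;\tilde\psi=\overline{\tilde h}\;\tilde\phi\qquad\text{almost everywhere.}
$$
As $h$ runs over $L^2(\R_-)$, the function $\overline{\tilde h}$ runs over $H^2$. So for each $g\in H^2$ there is $g^\sharp\in H^2$ with $\norm{g^\sharp}\leq\norm g$ and $g^\sharp\tilde\psi=g\tilde\phi$.

Take $g_0(\xi)=(\xi+i)^{-1}$ and put $\Theta:=g_0^\sharp/g_0$. This function is holomorphic, and $\tilde\phi=\Theta\tilde\psi$. For any $g\in H^2$, the function $g^\sharp g_0-g\,g_0^\sharp$ lies in the Hardy space $H^1$. It vanishes almost everywhere on $\{\tilde\psi\neq0\}$, a set of positive measure, so it vanishes identically. Thus $g^\sharp=\Theta g$, and multiplication by $\Theta$ is a contraction of $H^2$. In particular $\Theta^ng_0$ is bounded in $H^2$, hence at each point of the half-plane, as $n\to\infty$. Therefore $|\Theta|\leq1$.
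\end{proof}

The second half of this proof is a boundary interpolation argument of Loewner type, of the kind treated in \cite[Ch.~2]{RR}.

For finite Blaschke products the distance is explicit. Let $t\geq0$, $\im\zeta_n>0$ and $\Theta(\xi)=e^{it\xi}\prod_{n=1}^N(\xi-\zeta_n)/(\xi-\bar\zeta_n)$. Then for every state $\rho$,
\begin{equation}\label{blaschke}
d\big(\rho,\Theta(\Xi)\rho\,\Theta(\Xi)^*\big)=t+2\sum_{n=1}^N\im\zeta_n\,\tr\big(\rho\,|\Xi-\zeta_n|^{-2}\big).
\end{equation}
To see this, apply the factors one at a time. The integrals $\int(F_\rho-F_\sigma)\,dx$ add up, and the distribution of $\Xi$ does not change. The translation contributes $t$. For one Blaschke factor acting on a vector $\psi$, put $g=(\Xi-\bar\zeta)^{-1}\psi$. Then $\psi=ig'-\bar\zeta g$ is mapped to $\phi=ig'-\zeta g$, and $|\psi|^2-|\phi|^2=2\im\zeta\,(|g|^2)'$. So this factor contributes $2\im\zeta\,\norm g^2$, and \eqref{blaschke} follows by linearity in $\rho$. The case $N=0$, combined with a rotation, is the theorem \eqref{old2} of Martinetti and Tomassini.

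\section{States far apart}

The exact formulas above need a special relation between the two states. In this section the states are arbitrary, and one of them is translated far away. We write $W_1,W_2$ for the Wasserstein distances of order $1$ and $2$ for the Euclidean metric. By the Kantorovich--Rubinstein theorem \cite[Thm.~1.14]{Vil}, $W_1(\mu,\mu')$ is the supremum of $\int f\,d(\mu'-\mu)$ over bounded $1$-Lipschitz functions $f$. By mollifying and cutting off slowly, one may take $f\in C_c^\infty$.

\subsection{Squeezed Husimi measures}

Fix $s>0$. Let $\gamma$ be the pure Gaussian state with
$$
\hat\gamma(k)=\exp\Big(-\frac{\theta^2k_1^2}{8s^2}-\frac{s^2k_2^2}2\Big).
$$
Its translates satisfy $\int\gamma_x\,d^2x=2\pi\theta\cdot1$. The Husimi measure
$$
Q_\rho(dx):=\tr(\rho\gamma_x)\,\frac{d^2x}{2\pi\theta}
$$
is a probability measure on $\R^2$. It is the convolution of the Wigner functions of $\rho$ and $\gamma$, so its characteristic function is $\hat\rho\hat\gamma$ \cite[Ch.~1]{Fol}. Let $\eta$ be the centred Gaussian vector in $\R^2$ with characteristic function $\hat\gamma^2$; note that $\E\,\eta_2^2=2s^2$. Comparing characteristic functions gives
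\begin{equation}\label{noise}
\int\gamma_x\,Q_\rho(dx)=\E\,\rho_\eta .
\end{equation}

\begin{Lemma}\label{sandwich}
For all states $\rho,\sigma$ and all $u\in\R^2$,
$$
W_1(Q_\rho,Q_\sigma)\leq d(\rho,\sigma)\leq W_1(Q_{\rho_u},Q_{\sigma_{-u}})+2\,\E|u+\eta| .
$$
\end{Lemma}

\begin{proof}
For $f\in C_c^\infty(\R^2)$, put $a_f=(2\pi\theta)^{-1}\int f(x)\gamma_x\,d^2x$. Its Weyl symbol is the convolution of $f$ with a Gaussian, so $a_f\in\A$ and $\nabla a_f=a_{\partial_1f+i\partial_2f}$. The resolution of the identity and the Cauchy--Schwarz inequality give $\norm{a_f}\leq\sup|f|$, also for complex $f$. Hence $\norm{\nabla a_f}\leq1$ when $f$ is real and $1$-Lipschitz. Since $\tr(\rho a_f)=\int f\,dQ_\rho$, the first inequality follows.

Now let $a=a^*\in\A$ with $\norm{\nabla a}\leq1$. For any state $\tau$, the gradient of $x\mapsto\tr(\tau_xa)$ has length $|\tr(\tau_x\nabla a)|\leq1$, so this function is $1$-Lipschitz. Taking $\tau=\gamma$, we see that $f(x):=\tr(\gamma_xa)$ is bounded and $1$-Lipschitz. Taking $\tau=\rho$ and using \eqref{noise},
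$$
\Big|\int f\,dQ_{\rho_u}-\tr(\rho a)\Big|=\big|\E\tr(\rho_{u+\eta}\,a)-\tr(\rho a)\big|\leq\E|u+\eta| .
$$
The same bound holds for $\sigma$ and $-u$, because $\eta$ is symmetric. Adding the two bounds to $\int f\,d(Q_{\sigma_{-u}}-Q_{\rho_u})\leq W_1(Q_{\rho_u},Q_{\sigma_{-u}})$ gives the second inequality.
\end{proof}

The distance between Husimi measures was introduced in \cite{ZS}, and comparisons of this type through Berezin quantization are standard, see \cite[\S6]{DLM} and \cite{Laf}. The usual choice $u=0$, $s^2=\theta/2$ leaves a gap $\sqrt{2\pi\theta}$ between the two bounds, far larger than the term we want. We close the gap by taking $u$ long and $s$ small. The noise along $u$ then has no cost at order $1/|u|$, and the noise across $u$ is weak.

\subsection{Asymptotic expansion}

We begin with the commutative statement, which is elementary. For a measure $\mu$ on $\R^2$, let $\mu_t$ be its translate by $(t,0)$ and $\mu^{(2)}$ its second marginal.

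\begin{Lemma}\label{classical}
Let $\mu,\mu'$ be probability measures on $\R^2$ with finite second moments, and let $v=\int x_1\,d(\mu'-\mu)$. Then
$$
\lim_{t\to+\infty}t\,\big(W_1(\mu,\mu'_t)-t-v\big)=\tfrac12W_2(\mu^{(2)},\mu'^{(2)})^2 .
$$
\end{Lemma}

\begin{proof}
Put $h_t(z)=t\,(|z+(t,0)|-t-z_1)$. The quantity under the limit is the infimum of $\int h_t(y-x)\,d\pi(x,y)$ over the couplings $\pi$ of $\mu$ and $\mu'$. From
$$
t+z_1\leq\sqrt{t^2+2tz_1+|z|^2}\leq t+z_1+\frac{|z|^2}{2t}
$$
we get $0\leq h_t(z)\leq|z|^2/2$. Also $h_t(z)\to z_2^2/2$ uniformly on compact sets. For $R>0$ and any coupling,
$$
\int_{|y-x|>2R}|y-x|^2\,d\pi\leq4\int_{|x|>R}|x|^2\,d\mu+4\int_{|y|>R}|y|^2\,d\mu',
$$
and the right hand side tends to $0$ as $R\to\infty$. Hence $\int h_t(y-x)\,d\pi\to\frac12\int(y_2-x_2)^2\,d\pi$ uniformly in $\pi$, and the infima converge. Finally, by disintegration, every coupling of the second marginals lifts to a coupling of $\mu$ and $\mu'$.
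\end{proof}

\begin{Proposition}\label{far}
Let $\rho,\sigma$ be any two states of finite energy, and $\nu_\rho,\nu_\sigma$ the probability distributions of $p$ in these states. Then, as $t\to+\infty$,
$$
d(\rho,\sigma_t)=t+\tr\big((\sigma-\rho)q\big)+\frac{W_2(\nu_\rho,\nu_\sigma)^2}{2t}+o\Big(\frac1t\Big).
$$
\end{Proposition}

\begin{proof}
Put $v=\tr((\sigma-\rho)q)$, $c=W_2(\nu_\rho,\nu_\sigma)$ and $\Delta(t)=t\,(d(\rho,\sigma_t)-t-v)$. We must show that $\Delta(t)\to c^2/2$.

The marginals of $Q_\rho$ are the distributions of $q$ and $p$, convolved with centred Gaussians of variances $\theta^2/4s^2$ and $s^2$. So $Q_\rho$ and $Q_\sigma$ have finite second moments, and $\int x_1\,d(Q_\sigma-Q_\rho)=v$. By the triangle inequality, $c_s:=W_2(Q_\rho^{(2)},Q_\sigma^{(2)})$ satisfies $|c_s-c|\leq2s$.

Since $Q_{\sigma_t}=(Q_\sigma)_t$, the lower bound of Lemma \ref{sandwich} and Lemma \ref{classical} give
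$$
\liminf_{t\to\infty}\Delta(t)\geq\frac{c_s^2}2 .
$$
Now fix $0<\delta<1/2$. The upper bound of Lemma \ref{sandwich} with $u=(\delta t,0)$ reads
$$
d(\rho,\sigma_t)\leq W_1\big(Q_\rho,(Q_\sigma)_{(1-2\delta)t}\big)+2\,\E|(\delta t,0)+\eta| .
$$
Lemma \ref{classical} applies to both terms; for the second, take for $\mu$ the Dirac mass at the origin and for $\mu'$ the law of $\eta$. For fixed $s$ and $\delta$, the right hand side is therefore
$$
(1-2\delta)t+v+\frac{c_s^2}{2(1-2\delta)t}+2\delta t+\frac{2s^2}{\delta t}+o\Big(\frac1t\Big).
$$
Hence
$$
\limsup_{t\to\infty}\Delta(t)\leq\frac{c_s^2}{2(1-2\delta)}+\frac{2s^2}\delta .
$$
The function $\Delta$ depends neither on $s$ nor on $\delta$. Let first $s\to0$, then $\delta\to0$.
\end{proof}

By rotation invariance the result holds in every direction, with $q$ and $p$ replaced by the coordinates along and across the translation. For two Gaussian states, $W_2(\nu_\rho,\nu_\sigma)^2$ is the squared difference of the transverse means plus the squared difference of the transverse standard deviations.

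\subsection{Translated eigenstates}

We end with the generalized coherent states $(\omega_n)_\kappa$ studied in \cite{MMT}. For these, \eqref{old1}, \eqref{old2} and the triangle inequality determine the distance only up to an error $|r_m-r_n|$, which does not decrease with $\kappa$. Let $F_n(x)=\int_{-\infty}^x|e_n(y)|^2dy$.

\begin{Proposition}
Let $m\neq n$. Then $d(\omega_m,(\omega_n)_\kappa)>|\kappa|$ for every $\kappa\in\R^2$, and
\begin{equation}\label{fock}
\lim_{|\kappa|\to\infty}\Big(d\big(\omega_m,(\omega_n)_\kappa\big)^2-|\kappa|^2\Big)=\int_0^1\big|F_m^{-1}(u)-F_n^{-1}(u)\big|^2du .
\end{equation}
\end{Proposition}

\begin{proof}
Eigenstates are rotation invariant, so we may take $\kappa=(t,0)$ with $t\geq0$. The centres differ by $\kappa$, hence $d\geq t$. Equality would give $|\tilde e_n|\leq|\tilde e_m|$, by Proposition \ref{halfplane} ii), and then $|\tilde e_n|=|\tilde e_m|$ by normalization. This is impossible, since the variance of $p$ in $\omega_n$ is $\theta(n+\frac12)$.

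In an eigenstate, $p$ and $q$ have the same distribution. So \eqref{fock} follows from Proposition \ref{far} and the expression of $W_2$ on the line by inverse distribution functions \cite[Thm.~2.18]{Vil}.
\end{proof}

One might have expected \eqref{old1} and \eqref{old2} to combine by Pythagoras' theorem, which would make the limit \eqref{fock} equal to $d(\omega_m,\omega_n)^2$. This is false in general. For $m=0$ the limit is at most $\theta\,(\sqrt{1/2}+\sqrt{n+1/2}\,)^2\sim\theta n$, whereas $d(\omega_0,\omega_n)^2\sim2\theta n$.

\section{Conclusion}

The two known distance formulas in the Moyal plane each belong to a family indexed by inner functions, and every state is the starting point of both families. In the radial direction and in a fixed direction, we have given a necessary and sufficient condition for the classical one-dimensional transport cost to be the spectral distance. For all pairs of states of finite energy, we have found the distance at large separation up to $o(1/t)$. This last result ties the spectral distance, a noncommutative $W_1$, to the commutative $W_2$.

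We do not have a formula for two arbitrary states at finite separation. In particular the exact value of $d(\omega_0,(\omega_1)_\kappa)$ for $\kappa\neq0$ remains unknown.

Both exact families come from an unbounded selfadjoint solution of the eikonal equation $\nabla a\,(\nabla a)^*=1$, namely $a=\sum_nr_n|e_n\rangle\langle e_n|$ and $a=q$. In the Euclidean plane, the distance to any convex set solves the corresponding equation outside that set. Do these solutions have analogues in the Moyal plane? They would be natural candidates for further exact formulas.

Finally, in dimension $2N>2$ the coordinates transverse to a translation no longer commute, so they have no joint distribution. It would be interesting to know which quantum Wasserstein distance of order $2$, if any, then appears in \eqref{new3}.

\end{document}
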